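\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
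\newcommand{\ot}{\otimes}
\newcommand{\ksep}{k_{\mathrm{sep}}}

\title[Motivic equivalence of exceptional groups]{On the motivic equivalence of exceptional groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two groups of type $G_2$, $F_4$, $E_6$, $E_7$, or $E_8$ are motivic equivalent modulo $p$, for every prime $p$ and over every field. Outside of three cases at the prime 2, it is enough that they are quasi-split by the same $p$-special fields. In those three cases there is one further condition, governed by a 5-fold Pfister form. In particular, for a group of type $E_7$ with Tits algebra of any index, the Tits 2-index and the motivic equivalence class modulo 2 are determined by three cohomological invariants, of degrees 2, 3, and 5.
\end{abstract}

\maketitle

Two semisimple groups are \emph{motivic equivalent modulo $p$} if their corresponding twisted flag varieties have isomorphic Chow motives with $\F_p$ coefficients. By a theorem of De Clercq \cite{DC17}, \cite{DKQ}, this amounts to having the same Tits $p$-index over every extension of the base field. De Clercq and Garibaldi \cite{DG} listed the possible Tits $p$-indexes and derived criteria for motivic equivalence for many exceptional groups. At the prime 2, their criteria leave out the types $^2E_6$, $E_7$, and $E_8$. The purpose of this article is to give a criterion with no such omission.

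Write $X_\Theta$ and $X'_\Theta$ for the twisted flag varieties of $G$ and $G'$ attached to a subset $\Theta$ of the Dynkin diagram $\Delta$, so that $X_\Delta$ is the variety of Borel subgroups. We number vertices as in Bourbaki, which differs from \cite{DG}. We write $X \approx Y$ if each of $X$, $Y$ has a zero-cycle of degree prime to $p$ over the function field of the other.

\begin{thm} \label{main}
Let $k$ be a field, $p$ a prime, and $G$, $G'$ inner forms of the same quasi-split $k$-group of type $G_2$, $F_4$, $E_6$, $E_7$, or $E_8$.
\begin{enumerate}
\item Suppose $p = 2$ and the type is $F_4$, $^2E_6$, or $E_7$, and put $\Theta_* = \{4\}$, $\{1,2,6\}$, or $\{1,3,4,6\}$ respectively. Then $G$ and $G'$ are motivic equivalent mod $2$ if and only if $X_\Delta \approx X'_\Delta$ and $X_{\Theta_*} \approx X'_{\Theta_*}$.
\item In all other cases, $G$ and $G'$ are motivic equivalent mod $p$ if and only if $X_\Delta \approx X'_\Delta$.
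\end{enumerate}
\end{thm}

The second condition in (1) is needed for each of the three types, see Example \ref{real}. The main application is to type $E_7$. Let $A$ be the Tits algebra of such a group $G$; its index may be 1, 2, 4, or 8. Over the function field $F$ of the Severi--Brauer variety $\SB(A)$, the Rost invariant $a(G_F)$ of \cite[Def.~4]{DG} is defined. We denote its 2-primary part by $\rho(G) \in H^3(F, \Z/4\Z(2))$.

\begin{thm} \label{E7}
Let $G$ and $G'$ be groups of type $E_7$ over a field $k$.
\begin{enumerate}
\item If $k$ is $2$-special and $\rho(G) = 0$, there is a unique symbol $f_5(G) \in H^5(k, \Z/2\Z(4))$ that vanishes over exactly those $2$-special extensions of $k$ over which $G$ is isotropic.
\item $G$ and $G'$ are motivic equivalent mod $2$ if and only if they have the same Tits algebra, $\rho(G) = \pm\rho(G')$, and $f_5(G_E) = f_5(G'_E)$ for every $2$-special $E \supseteq k$ such that $\rho(G_E) = 0$.
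\end{enumerate}
\end{thm}

Together with the mod 3 criterion in \cite[\S4.5]{DG}, this classifies all groups of type $E_7$ up to motivic equivalence. Corollary \ref{dictionary} reads the Tits 2-index off the same invariants.

The closest earlier results are as follows. For odd $p$, Theorem \ref{main} is a quick consequence of \cite{DG} and \cite{GPS}. For groups of type $E_7$ with \emph{split} Tits algebra, Garibaldi, Petrov, and Semenov \cite[\S10]{GPS} and Geldhauser, Henke, and Zhykhovich \cite[\S4]{GHZ} described the 2-index by the $J$-invariant and by the Rost invariant. Invariants of degree 5 were found by Garibaldi and Petersson for type $^2E_6$ \cite{GPe} and, in characteristic 0, by Semenov for type $E_8$ \cite{Se} and by Henke for type $E_7$, see \cite[\S\S1, 5]{GHZ}. So Theorem \ref{E7}(1) extends a known invariant to all characteristics. The point of our theorems is that no further invariant is needed. We state the $E_8$ criterion only in terms of splitting fields: \cite{Se} translates it into Galois cohomology in characteristic 0, and we do not extend that translation.

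As in \cite{GPS} and \cite[\S3]{GHZ}, we compare the Tate motives occurring in several flag varieties, descend summands from a function field, and reach a contradiction with Steenrod operations. Two additional tools make this work for all groups of type $E_7$ and $E_8$. They are a numerical test for descending summands (\S\ref{ff.sec}), and a form of the binary motive theorem that allows any rank and any characteristic (\S\ref{gap.sec}). In characteristic 2, the latter uses the operations constructed by Annala and Elmanto \cite{AE}.

\section{Generalities}

\subsection{Tits $p$-indexes \cite{DG}}
A field is \emph{$p$-special} if all its finite extensions have $p$-power degree. We write $\delta(G)$ for the set of distinguished vertices in the Tits $p$-index of $G$. A variety is \emph{$p$-isotropic} if it has a zero-cycle of degree prime to $p$; thus $X_\Theta$ is $p$-isotropic iff $\Theta \subseteq \delta(G)$. We say that $Y$ \emph{dominates} $X$ if $X_{k(Y)}$ is $p$-isotropic. For smooth projective varieties, this holds iff $X$ is $p$-isotropic over every field over which $Y$ is.

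The $p$-indexes of type $E_6$ are stable under the diagram automorphism. So for the groups in Theorem \ref{main}, De Clercq's theorem says: \emph{$G$ and $G'$ are motivic equivalent mod $p$ iff $\delta(G_E) = \delta(G'_E)$ for every extension $E$ of $k$.} In particular, the conditions in Theorem \ref{main} are necessary. From here through \S\ref{2E6.ssec} we take $p = 2$ and put $\Ch = \CH/2$.

\subsection{Upper motives and Tate traces \cite{Ka}, \cite{DQ}} \label{upper.ssec}
In \S\S1--4, a \emph{flag variety} is a twisted flag variety of a semisimple group of inner type. A \emph{motive} is a summand of the Chow motive $M(X)$ of a flag variety, with $\F_2$ coefficients. We write $\one\{i\}$ for the Tate motives and $\eps \colon M(X) \to \one$ for the structure map. An endomorphism $\gamma$ of $M(X)$ has \emph{multiplicity $1$} if $\eps\gamma = \eps$. We use the following results from \cite[\S\S2, 3]{Ka}.
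\begin{itemize}
\item The Krull--Schmidt theorem holds, and every endomorphism has an idempotent power.
\item The image of an idempotent of multiplicity 1 contains the indecomposable \emph{upper motive} $U(X)$. One has $U(X) \cong U(Y)$ iff $X \approx Y$.
\item Each indecomposable summand of $M(X_\Theta)$ is a shift of $U(X_S)$ for some $S \supseteq \Theta$.
\item If $X$ is 2-isotropic then $U(X) = \one$. Otherwise, every summand of $M(X)$ has even rank.
\end{itemize}

Let $\Num^i(N)$ be the quotient of $\Ch^i(N) = \Hom(N, \one\{i\})$ by the kernel of its pairing with $\Hom(\one\{i\}, N)$. Its dimension is the number of summands $\one\{i\}$ of $N$. We record the \emph{Tate trace} of \cite{DQ} as the polynomial $\Tr(N) = \sum_i \dim \Num^i(N)\, t^i$. By the results above, $\Tr$ is multiplicative on tensor products, and $\Num(N)$ does not change on passing to the function field of a 2-isotropic flag variety. Put
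\[
T_X := \Tr\bigl(U(X)_{k(X)}\bigr).
\]
This polynomial has constant term 1 and depends only on the $\approx$-class of $X$. By parity of ranks, $T_X = 1$ iff $X$ is 2-isotropic. An \emph{exponent} of a polynomial is an integer $i > 0$ such that $t^i$ has a nonzero coefficient.

\subsection{Traces of twisted flag varieties \cite{CGM}, \cite{Br}}
Let $G$ have inner type and put $S = \delta(G)$. Over a 2-special closure, the relative Weyl group has one simple reflection for each $i \in S$, to which we give the weight $w_i = \dim X_S - \dim X_{S \setminus \{i\}}$. For $\Theta \subseteq S$, let $W_\Theta(t)$ count, by weighted length, the elements of the subgroup generated by $\Theta$. In the decomposition of $M(X_\Theta)$ given by a maximal split torus, the Tate summands correspond to the relative Bruhat cells, and the other summands come from anisotropic varieties. Hence
\begin{equation} \label{trace}
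\Tr M(X_\Theta) = W_S / W_{S \setminus \Theta}.
\end{equation}
Likewise, a fiber of $X_{\{i,j\}} \to X_i$ over a rational point has trace $W_{S \setminus \{i\}}/W_{S \setminus \{i,j\}}$. We need the following values of $W$ from \cite{Mac}, where the monomials $t^{w_i}$ are listed in the order of the diagram:
\begin{align*}
A_2(a,a) &= (1+a)(1+a+a^2), \qquad B_2(a,b) = (1+a)(1+b)(1+ab), \\
B_3(a,a,b) &= A_2(a,a)(1+b)(1+ab)(1+a^2b), \\
F_4(a,a,b,b) &= B_3(a,a,b)(1+b+b^2)(1+ab^2)(1+a^2b^2)(1+a^3b^3).
\end{align*}

\subsection{The $J$-invariant \cite[\S\S4, 5]{PSZ}} \label{J.ssec}
Let $G_0$ be split adjoint of type $E_7$ or $E_8$. Then $\Ch(G_0) = \F_2[x_1, \dots, x_4]/(x_i^{2^{k_i}})$ with $\deg x_i = d_i$. For $E_7$ we have $(d_i) = (1,3,5,9)$ and $(k_i) = (1,1,1,1)$. For $E_8$ we have $(d_i) = (3,5,9,15)$ and $(k_i) = (3,2,1,1)$.

Let $G$ be the twist of $G_0$ by a torsor $\cE$, and let $\cR(\cE) \subseteq \Ch(G_0)$ be the image of $\Ch(\cE)$ under restriction to an algebraic closure. The $J$-invariant $(j_1, \dots, j_4)$, with $0 \le j_i \le k_i$, is defined in terms of the subring $\cR(\cE)$. In particular, $j_i = 0$ iff $\cR(\cE)$ contains an element of degree $d_i$ that is indecomposable in $\Ch(G_0)$, and for $E_8$ one has $j_1 \le 1$ iff $x_1^2 \in \cR(\cE)$. The main theorem of \cite{PSZ} gives
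\begin{equation} \label{J}
T_{X_\Delta} = \prod_i (1 - t^{d_i 2^{j_i}})/(1 - t^{d_i}).
\end{equation}
As the $d_i$ are odd and distinct, $T_{X_\Delta}$ determines the $J$-invariant.

\section{Upper motives over function fields} \label{ff.sec}

Fix a flag variety $Y$, and put $E = k(Y)$ and $U = U(Y)$. For a motive $N$, let $\mu(N)$ be the polynomial whose coefficient of $t^i$ is the number of summands $U\{i\}$ of $N$. Let $R(N)$ be the image of $\Ch(N)$ in $\Num(N_E)$.

\begin{lem} \label{count}
\begin{enumerate}
\item The image of $R(N \ot M(Y))$ in $\Num(N_E)$, under push-forward along $Y$, has Poincar\'e polynomial $\mu(N)$.
\item If $N$ is a summand of $M(Z)$ and $Z$ dominates $Y$, then $R(N)$ has Poincar\'e polynomial $\mu(N) = \Tr(N_E)/T_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are additive, so we may assume that $N$ is indecomposable.

(1) By duality, the degree $i$ part of the image consists of the classes of $\eps\beta$ for $\beta \colon N \to M(Y)\{i\}$. If such a class is nonzero, then $(\eps\beta)_E \circ y = 1$ for some $y \colon \one\{i\} \to N_E$. Lift $y$ from the generic point of $Y$ to $\alpha \colon M(Y)\{i\} \to N$. Then $\beta\alpha$ has multiplicity 1. An idempotent power of it factors through $N$, so $N \cong U\{i\}$. Conversely, if $N = U\{i\}$, then taking $\beta$ to be the inclusion gives the generator of $\Num^i(N_E) = \F_2$.

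(2) Here $N$ is a shift of $U(Z')$ for some $Z'$ dominating $Y$. If $Z'_E$ is not 2-isotropic, all three polynomials vanish. Otherwise $Z' \approx Y$ and we may assume $N = U$. Every $x \in \Ch^i(Y)$ equals $\eps\beta$, where $\beta$ is the diagonal $M(Y) \to M(Y) \ot M(Y)$ followed by $1 \ot x$. So $R(U)$ is the image considered in (1), and has Poincar\'e polynomial 1.
\end{proof}

The next result is in the spirit of the going down theorem of \cite{DC13}, but its hypothesis can be checked on Tate traces.

\begin{prop} \label{descent}
Let $X$ be a flag variety dominated by $Y$, and put $L = k(X)$.
\begin{enumerate}
\item If $T_Y$ and $\Tr M(X_E)$ have no common exponent, then $T_{Y_L} = T_Y$.
\item If $T_{Y_L} = T_Y$, then for every motive $N$ and every $i$, the number of summands $U(Y_L)\{i\}$ of $N_L$ equals the number of summands $U\{i\}$ of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
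Write $R'$ for the analogue of $R$ attached to the $L$-variety $Y_L$, whose function field is $E(X)$. As $X_E$ is 2-isotropic, we may identify $\Num(N_E)$ with $\Num(N_{E(X)})$. Then $R(N) \subseteq R'(N_L)$.

(1) By Lemma \ref{count}(2), $R'(U_L)$ has Poincar\'e polynomial $D := T_Y/T_{Y_L}$, and $R(M(X) \ot U)$ has Poincar\'e polynomial $\Tr M(X_E)$. Restriction to the generic point of $X$ maps $\Ch(M(X) \ot U)$ onto $\Ch(U_L)$. That point is rational over $E(X)$, so the restriction induces a surjection $R(M(X) \ot U) \to R'(U_L)$. Thus each exponent of $D$ is an exponent of $\Tr M(X_E)$. It is also an exponent of $T_Y = D\, T_{Y_L}$, since both factors have nonnegative coefficients. Hence $D = 1$.

(2) By Lemma \ref{count}(2), the spaces $R(N \ot M(Y)) \subseteq R'(N_L \ot M(Y_L))$ have the same Poincar\'e polynomial, so they coincide. Apply Lemma \ref{count}(1) over $k$ and over $L$.
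\end{proof}

For the variety of Borel subgroups, we replace the test in (1) by a variant of an argument of Petrov and Semenov \cite{PS}.

\begin{lem} \label{borel}
Let $G$ and $G'$ both have type $E_7$ or both have type $E_8$. Suppose that $X_\Delta \approx X'_\Delta$ and that $X'_\Theta$ has a $k$-point for some nonempty $\Theta$. Then $T_{X_\Delta}$ does not change on passing to $L = k(X_\Theta)$.
\end{lem}

\begin{proof}
Let $\cE$, $\cE'$ be the $G_0$-torsors defining $G$, $G'$, and write $X_\Theta = \cE/P$. The map $\Ch(X_\Theta \times \cE) \to \Ch(\cE_L)$ is onto. As $X_\Theta \times \cE \cong G_0/P \times \cE$ and $G_0/P$ is cellular, the source is $\Ch(G_0/P) \ot \Ch(\cE)$. Trivializing $\cE$ by a geometric point above the generic point of $X_\Theta$, we see that $\cR(\cE_L)$ is generated by $\cR(\cE)$ and the pull-back $\mathcal S$ of $\Ch(G_0/P)$ along $g \mapsto g^{-1}P$. The same holds for $\cE'$. But $k(X'_\Theta)$ is purely transcendental over $k$, so $\mathcal S \subseteq \cR(\cE')$. Therefore
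\[
\cR(\cE) \subseteq \cR(\cE_L) \subseteq \cR(\cE) \cdot \cR(\cE').
\]

By \eqref{J}, $\cE$ and $\cE'$ have the same $J$-invariant. Its entries are at most 1, except that $j_1$ may equal 2 in type $E_8$. Indeed, in that type $\cE'$ reduces to $\mathrm{Spin}_{14}$ or to the simply connected $E_7$, so $T_{X'_\Delta}$ divides $(1+t^3)(1+t^6)(1+t^5)(1+t^9)$ by the table in \cite[4.13]{PSZ}.

If $j_i \ne 0$, neither $\cR(\cE)$ nor $\cR(\cE')$ contains an indecomposable element of degree $d_i$, and so neither does their product. If $j_1 = 2$, both rings vanish in degrees 1, 2, 3, 4, and 6, so their product vanishes in degree 6. Hence no entry of the $J$-invariant drops over $L$.
\end{proof}

\section{Generically split upper motives} \label{gap.sec}

For motives of rank 2 in characteristic 0, the following is the binary motive theorem of Izhboldin--Vishik and Rost \cite{IV}, \cite{Ro}, \cite{Se}. The idea of playing a square against the Adem relations comes from those works.

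\begin{prop} \label{gap}
Let $X$ be a flag variety that is not $2$-isotropic and such that $U(X)_{k(X)}$ is a sum of Tate motives. Let $d$ be the least exponent of $T_X$. Then either $d+1$ is a power of $2$, or $2d$ is an exponent of $T_X$.
\end{prop}

We work in the motivic stable homotopy category of $k$, and write $H^{*,*}$ for motivic cohomology with $\Z/2\Z$ coefficients. It carries stable operations $\Sq^i$, by \cite{Vo} and \cite{HKO} in characteristic $\ne 2$ and by \cite{AE} in characteristic 2. Here $\Sq^1$ is the Bockstein, $\Sq^{2n+1} = \Sq^1\Sq^{2n}$, and $\Sq^{2n}$ is the square on $\Ch^n$ of a smooth variety. For $0 < a \le 2b$ the Adem relations give
\begin{equation} \label{adem}
\Sq^{2a}\Sq^{2b+1} \equiv \sum_{0 \le s \le a/2} \binom{b-s}{a-2s} \Sq^{2(a+b-s)+1}\Sq^{2s}
\end{equation}
modulo terms whose rightmost factor is $\Sq^c$ with $c$ odd and $c \le a$. We view Chow motives as modules over the spectrum representing $H^{*,*}$.

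\begin{proof}
Assume that $d+1$ is not a power of 2, and write $M(X) = U \oplus M'$ with $U = U(X)$ and $\eps\vert_{M'} = 0$. A bar denotes base change to an algebraic closure of $k(X)$. Each indecomposable summand of $U \ot U$ is a shift of some $U(Z)$ with $Z$ dominating $X$. It splits over $k(X)$, so $Z \approx X$. Hence $U \ot U$ is a sum of shifts $U\{i\}$, counted by $T_X$.

\emph{Step 1: an auxiliary spectrum.} Let $\cX$ be the suspension spectrum of the \v{C}ech simplicial scheme of $X$, so that $X_+ \wedge \cX \cong X_+$ and $\cX \wedge \cX \cong \cX$. Let $\Phi$ be the smash product of $\cX$ with the fiber of $X_+ \to (\operatorname{Spec} k)_+$. There is a triangle $\Phi \to X_+ \to \cX$. The difference of the two projections $(X \times X)_+ \to X_+$ lifts to a map $\kappa \colon (X \times X)_+ \to \Phi$. Since $\bar X$ has a rational point, every class on $\bar\Phi$, with any coefficients, is the restriction of a class $y$ on $\bar X$, and $\kappa^*$ sends it to $1 \times y - y \times 1$.

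The motive of $\Phi$ is $V \oplus M'$, where $V$ is the tensor product of $M(\cX)$ with the fiber of $\eps \colon U \to \one$. The diagonal of $X$ splits the maps $1 \ot \eps \colon U \ot U \to U$ and $1 \ot \eps \colon M(X) \ot U \to M(X)$. By the first splitting, $U \ot V$ is the sum of the shifts $U\{i\}$ counted by $T_X - 1$; for all of them $i \ge d$. By the second, $V \ot V \ot M(X^n)$ is, for $n \ge 1$, a summand of a sum of motives $U\{i\} \ot M(X^n)$ with $i \ge 2d$. These have no cohomology in weights $q < 2d$. The same then holds for $V \ot V = V \ot V \ot M(\cX)$. The triangle $V \ot V \to U \ot V \to V$ now gives
\[
H^{*,q}(V) \cong H^{*,q}(U \ot V) \quad \text{for $q < 2d$}.
\]
As $U \ot V$ and $M'$ are Chow motives, it follows that
\begin{equation} \label{vanish}
H^{2q+1,q}(\Phi) = 0 \quad \text{for $q < 2d$}.
\end{equation}
Moreover, the generator of $\Ch^0(U)$ on a summand $U\{d\}$ of $U \ot V$ gives a class $\nu \in H^{2d,d}(\Phi)$ such that $\bar\nu$ is a nonzero element $x$ of $\Ch^d(\bar U)$.

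\emph{Step 2: $\Sq^{2d+1}\nu = 0$.} We show by induction on $n$ that $\Sq^{2n+1}y = 0$ whenever $y \in H^{2q,q}(\Phi)$, $q + n = 2d$, and $n+1$ is not a power of 2. By \eqref{vanish}, $\Sq^c y = 0$ for all odd $c < 2n+1$. Write $n + 1 = au$ with $a$ a power of 2 and $u \ge 3$ odd, and apply \eqref{adem} to $y$ with $b = n - a$. The left side and the omitted terms vanish. For $0 < s \le a/2$, the number $n - s + 1$ exceeds $a$ and is not divisible by $a$, so it is not a power of 2; these terms vanish by induction. Finally $b \equiv -1 \pmod{2a}$, so the coefficient $\binom{b}{a}$ of the term $s = 0$ is odd. This proves the claim.

\emph{Step 3: a rational cycle.} By Step 2, $\Sq^{2d}\nu$ lifts to a class with $\Z/4\Z$ coefficients. Let $\theta \in \CH^{2d}(X \times X)/4$ be the image of this lift under $\kappa^*$, and let $r \in \CH^d(X \times X)$ lift $\kappa^*\nu$. Then $\theta \equiv r^2$ modulo 2, so $r^2 - \theta \equiv 2\gamma$ modulo 4 for some $\gamma \in \CH^{2d}(X \times X)$.

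The group $\CH(\bar X \times \bar X) = \CH(\bar X) \ot \CH(\bar X)$ is torsion free. For an integral lift $\tilde x$ of $x$, we have $\bar r \equiv 1 \times \tilde x - \tilde x \times 1$ modulo 2. So the component of $\bar r^2$ in $\CH^d \ot \CH^d$ is $-2\tilde x \times \tilde x$ modulo 4. That component of $\bar\theta$ is zero, and hence that component of $\bar\gamma$ is $x \times x$ modulo 2. Thus $\gamma$ gives a nonzero element of degree $2d$ in $R(U \ot U)$, formed with respect to $Y = X$. By Lemma \ref{count}(2), $R(U \ot U)$ has Poincar\'e polynomial $T_X$. So $2d$ is an exponent of $T_X$.
\end{proof}

\section{Tits 2-indexes of groups of type $E_7$ and $E_8$}

To treat both types together, put
\[
(m; \la, \la', \si', \si) = (4; 1,3,4,6) \text{ for $E_7$}, \qquad (m; \la, \la', \si', \si) = (8; 8,7,6,1) \text{ for $E_8$},
\]
and $\Sigma = \{\la, \la', \si', \si\}$. By \cite[\S\S4.5, 4.6]{DG}, the possible 2-indexes are $\emptyset$, $\{\la\}$, $\{\si\}$, $\{\la,\si\}$, $\Sigma$, $\Delta$, and, for $E_7$ only, $\{1,6,7\}$. In type $E_7$, the Tits algebra is split for $\{1,6,7\}$ and $\Delta$, and has index 2 for $\{6\}$, $\{1,6\}$, and $\Sigma = \Theta_*$.

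\begin{table}[hbt]
\small
\begin{tabular}{cc|l|l}
$S$ & $i$ & $P_{i,S}$ & $C_{i,S}$ \\ \hline
$\{\la\}$ & $\la$ & $1+t^{6m+9}$ & \\
$\{\si\}$ & $\si$ & $1+t^{9m+6}$ & \\
$\{\la,\si\}$ & $\la$ & $(1+t^{m+4})(1+t^{5m+5})$ & $\{4m+1\}$ \\
 & $\si$ & $(1+t^{4m+1})(1+t^{5m+5})$ & $\{m+4\}$ \\
$\Sigma$ & $\la$ & $(1+t+t^2)(1+t^{m+2})\,\Pi$ & $\{m+1, 2m+1, 3m+2\}$ \\
 & $\si$ & $(1+t^m+t^{2m})(1+t^{2m+1})\,\Pi$ & $\{m+1, m+2, 2m+3\}$ \\
$\{1,6,7\}$ & 1 & $(1+t^8+t^{16})(1+t^{17})$ & $\{1,9,10\}$ \\
 & 6 & $(1+t^8+t^{16})(1+t^9)(1+t^{17})$ & $\{1\}$ \\
 & 7 & $(1+t)(1+t^9)(1+t^{17})$ &
\end{tabular}
\medskip
\caption{Tate traces, where $\Pi = (1+t^{2m+2})(1+t^{3m+3})$} \label{trace.table}
\end{table}

\begin{lem} \label{numbers}
Let $(S,i)$ be a row of Table \ref{trace.table}, and suppose that $G$ has $2$-index $S$ over $E = k(X_S)$. Then $\Tr M(X_i)_E = P_{i,S}$. If $X_i$ has a $k$-point and the table lists a set $C_{i,S}$, then the exponents of $T_{X_S}$ lie in $C_{i,S}$.
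\end{lem}

\begin{proof}
We have $\dim X_\la = 6m+9$ and $\dim X_\si = 9m+6$. Counting roots shows that for $S = \{\la,\si\}$, $\Sigma$, and $\{1,6,7\}$, the polynomial $W_S$ is $B_2(t^{m+4}, t^{4m+1})$, $F_4(t,t,t^m,t^m)$, and $B_3(t^8,t^8,t)$ respectively. The first claim follows from \eqref{trace}.

For the second, let $j \in S$ be such that every 2-index containing $\{i,j\}$ contains $S$. Then $X_S \approx X_{\{i,j\}} \approx Z$, where $Z$ is the fiber of $X_{\{i,j\}} \to X_i$ over a $k$-point. So the exponents of $T_{X_S}$ are exponents of $W_{S \setminus \{i\}}/W_{S \setminus \{i,j\}}$. For $S = \{\la,\si\}$ take for $j$ the other vertex, and for $S = \{1,6,7\}$ take $j = 7$. For $S = \Sigma$, both $j = \la'$ and $j = \si'$ are allowed. When $i = \la$ they give
\[
(1+t)(1+t^{m+1})(1+t^{2m+1}) \quad\text{and}\quad (1+t^m+t^{2m})(1+t^{m+1})(1+t^{2m+1}),
\]
and when $i = \si$ they give
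\[
(1+t+t^2)(1+t^{m+1})(1+t^{m+2}) \quad\text{and}\quad (1+t^m)(1+t^{m+1})(1+t^{m+2}).
\]
In both cases the common exponents form the set $C_{i,\Sigma}$.
\end{proof}

Expanding the products for $m = 4$ and $m = 8$, one finds:
\begin{equation} \label{disjoint}
\text{no element of $C_{i,S}$ is an exponent of $P_{i,S}$.}
\end{equation}

\begin{prop} \label{key}
Let $G$ and $G'$ both have type $E_7$ or both have type $E_8$, and suppose that $X_\Delta \approx X'_\Delta$. If $G$ and $G'$ are not motivic equivalent mod $2$, then they have type $E_7$, and over some extension of $k$ one of them has $2$-index $\emptyset$ and the other has $2$-index $\Theta_*$.
\end{prop}

\begin{proof}
Among all extensions $E$ of $k$ and both orderings of the two groups, choose one with $\delta(G'_E) \not\subseteq \delta(G_E)$ such that $|\delta(G'_E)|$ is maximal and, subject to that, $|\delta(G_E)|$ is maximal. Replace $k$ by a 2-special closure of $E$, and put $\Theta = \delta(G')$ and $I = \delta(G)$. Note that $\Theta \ne \emptyset, \Delta$. Maximality has two consequences.
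\begin{itemize}
\item[(a)] If over some extension one of the two 2-indexes strictly contains $\Theta$, then they are equal. Hence $X_S \approx X'_S$ for all $S \supsetneq \Theta$.
\item[(b)] For $i \in \Theta \setminus I$, the 2-index of $G$ grows over $k(X_i)$, so there it contains $\Theta$. Hence $X_i \approx X_\Theta$.
\end{itemize}
Fix $i \in \Theta \setminus I$, and put $X = X_i$ and $L = k(X)$. Call a subset $S \subseteq \Delta$ \emph{closed} if $G$ has 2-index $S$ over $k(X_S)$.

\emph{Step 1: if $S \supsetneq \Theta$ is closed, then $T_{X_S}$ does not change over $L$.} For $S = \Delta$ this is Lemma \ref{borel}. Otherwise, the list of 2-indexes shows that $i \in \{\la,\si\}$. By (a), $G'$ has 2-index $S$ over $k(X'_S)$, and $X'_i$ has a $k$-point. So Lemma \ref{numbers}, applied to $G'$, puts the exponents of $T_{X_S} = T_{X'_S}$ in $C_{i,S}$. Applied to $G$, it shows that $M(X)$ has trace $P_{i,S}$ over $k(X_S)$. The claim follows from \eqref{disjoint} and Proposition \ref{descent}(1).

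For such an $S$, the variety $X_S \approx X'_S$ is not 2-isotropic, so $T_{X_S} \ne 1$. By Step 1 it is not 2-isotropic over $L$ either. In particular, $X_S \not\approx X$.

\emph{Step 2: $\delta(G_L) = \Theta$, and $U(X)_L$ is a sum of Tate motives.} Let $S_0 \subseteq \Delta$ contain $i$, and let $S$ be the 2-index of $G$ over $k(X_{S_0})$. Then $X_{S_0} \approx X_S$, the set $S$ is closed, and $S \supseteq \Theta$ by (b). Taking $S_0 = \{i\}$ and using the previous paragraph gives $\delta(G_L) = \Theta$. It also follows that every indecomposable summand of $U(X)_L$ is a shift of $U((X_S)_L)$ for some closed $S \supseteq \Theta$. If $S \ne \Theta$, then by Step 1 and Proposition \ref{descent}(2) a shift of $U(X_S)$ is a summand of $U(X)$, contradicting $X_S \not\approx X$. So $S = \Theta$ and the summand is a Tate motive.

\emph{Step 3: the exponents of $T := T_X = T_{X_\Theta}$.} By Step 2, $I \subsetneq \Theta$ and Lemma \ref{numbers} applies to $G$ with $S = \Theta$. By (b), the exponents of $T$ are exponents of each listed $P_{j,\Theta}$ with $j \in \Theta \setminus I$. They therefore lie in the following sets.
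\begin{itemize}
\item If $\Theta = \{\la\}$ or $\{\si\}$: in $\{33\}$, $\{42\}$, $\{57\}$, or $\{78\}$.
\item If $\Theta = \{\la,\si\}$ and $I = \emptyset$: in $\{25\}$ or $\{45\}$.
\item If $\Theta = \{\la,\si\}$ or $\Sigma$, and $I \ne \emptyset$: then $I$ contains $\la$ or $\si$, and they lie in $C_{\la,\Theta}$ or $C_{\si,\Theta}$. These sets are $\{17\}$, $\{8\}$, $\{5,9,14\}$, $\{5,6,11\}$ for $E_7$, and $\{33\}$, $\{12\}$, $\{9,17,26\}$, $\{9,10,19\}$ for $E_8$.
\item If $\Theta = \Sigma$, $I = \emptyset$, and the type is $E_8$: in $\{18,27,45\}$, the set of exponents common to $P_{\la,\Sigma}$ and $P_{\si,\Sigma}$.
\item If $\Theta = \{1,6,7\}$: here $G'$ has split Tits algebra, so the Brauer group of $k$ injects into that of $k(X'_\Delta)$ \cite[Th.~B]{MT}. Hence $G$ has split Tits algebra too, and $6, 7 \notin I$. The exponents common to $P_{6,\Theta}$ and $P_{7,\Theta}$ form the set $\{9,17,26\}$.
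\end{itemize}
None of these sets contains a number $2^n - 1$ or a pair $d$, $2d$. So each of these cases contradicts Proposition \ref{gap}. The only case left is type $E_7$ with $\Theta = \Sigma$ and $I = \emptyset$.
\end{proof}

Proposition \ref{key} proves Theorem \ref{main} for types $E_7$ and $E_8$ with $p = 2$.

\section{Motivic equivalence of exceptional groups}

\subsection{The Tits construction and the invariant of degree 5} \label{f5.ssec}
In this subsection $k$ is 2-special. Let $G_0$ be the split adjoint group of type $E_7$, constructed from the split Albert algebra $J_0$ as in \cite{Lo}; for Albert algebras in arbitrary characteristic see \cite{GPR}. It contains $\PGL_2 \times F_4$, where $F_4 = \Aut(J_0)$. The diagonal torus of $\PGL_2$ is the center of the common Levi subgroup $L_7$ of two opposite parabolic subgroups $P^\pm$ of type 7. The group $L_7$ is the structure group of $J_0$, and its derived group $E_6$ is simply connected. The parabolic subgroups opposite to both $P^+$ and $P^-$ correspond, $L_7$-equivariantly, to the invertible elements of $J_0$. Over $\ksep$ these form one $L_7$-orbit, and the stabilizer in $E_6$ of $1 \in J_0$ is $F_4$.

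Let $N_0$ be the normalizer of the diagonal torus in $\PGL_2$. It acts on $E_6$ through the outer involution fixing $F_4$. The set $H^1(k, N_0)$ classifies quaternion algebras $Q$ with a quadratic \'etale subalgebra $K$. Twisting by such a pair turns $E_6 \subset G_0$ into $H_K \subset G_Q$, where $H_K$ is the quasi-split group attached to $K$. For $\xi \in H^1(k, H_K)$, twisting further gives groups
\[
H(\xi) \subset G(Q,\xi).
\]
The Tits algebra of $G(Q,\xi)$ is $Q$. As $E_6 \subset E_7$ has Rost multiplier 1,
\begin{equation} \label{rho}
\rho(G(Q,\xi)) = a(H(\xi))_{k(\SB(Q))}.
\end{equation}
An Albert algebra $J$ gives a class $\xi_J$, with $\Aut(J) \subset H(\xi_J)$ and $a(H(\xi_J)) = f_3(J)$.

We will use two known facts about groups over 2-special fields. First, a group of type $E_6$, or of type $E_7$ with split Tits algebra, is quasi-split iff its invariant $a$ is zero \cite{Ga}, \cite{Gi}. Second, if $H(\xi)$ is isotropic and $a(H(\xi))$ is a symbol killed by $K$, then $\delta(H(\xi)) \supseteq \{1,2,6\}$, see \cite[Prop.~2.3]{GPe} or \cite[\S4.4]{DG}.

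The following lemma and the idea of its proof are due to Geldhauser and Petrov \cite{GeP} in characteristic $\ne 2$.

\begin{lem} \label{F4}
If $a(H(\xi))$ is a symbol in $H^3(k, \Z/2\Z(2))$, then $\xi = \xi_J$ for some Albert algebra $J$.
\end{lem}

\begin{proof}
Choose $J'$ with $f_3(J') = a(H(\xi))$. The groups $G = G(M_2(k), \xi)$ and $G' = G(M_2(k), \xi_{J'})$ have the same Rost invariant, so $X_\Delta \approx X'_\Delta$. As $G'$ is the twist of $G_0$ by a cocycle in $F_4$, we have $7 \in \delta(G')$. By Proposition \ref{key}, $7 \in \delta(G)$.

So $X_7$ is rational. As $k$ is infinite, $G$ has a parabolic $k$-subgroup opposite to both members of the twisted pair $\{P^+, P^-\}$. Its stabilizer in $H(\xi)$ is a $k$-subgroup which over $\ksep$ is conjugate under $L_7$ to the standard $F_4 \subset E_6$. The automorphisms of $E_6$ preserving $F_4$ form the group $F_4 \times \Z/2\Z$, so $H(\xi) \cong H(\xi_J)$ for some $J$. The center of $H_K$ has trivial $H^1$, so $\xi$ and $\xi_J$ agree up to the outer involution. That involution fixes $\xi_J$.
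\end{proof}

In the next result, the equivalence of (1) and (4) goes back to \cite[Th.~0.2]{GPe}.

\begin{prop} \label{f5}
Put $H = H(\xi)$ and $G = G(Q,\xi)$, and suppose that $\rho(G) = 0$. There is a symbol $f \in H^5(k, \Z/2\Z(4))$ such that the following are equivalent for every $2$-special $E \supseteq k$:
\begin{enumerate}
\item $f_E = 0$.
\item $G_E$ is isotropic.
\item $\delta(G_E) \supseteq \{1,3,4,6\}$.
\item $H_E$ is isotropic.
\item $\delta(H_E) \supseteq \{1,2,6\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of restriction from $H^3(k, \mathbb{Q}/\Z(2))$ to the function field of the conic $\SB(Q)$ is $[Q] \cup k^\times$; see \cite[Cor.~7.1]{Kahn} for arbitrary characteristic. So by \eqref{rho}, $a(H)$ is a symbol killed by $K$. By Lemma \ref{F4}, $\xi = \xi_J$. Put $f = f_5(J)$. We may assume that $E = k$. Then $f = 0$ iff $\Aut(J)$ is isotropic \cite[\S4.3]{DG}, so (1) implies (2).

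Assume (2). The group $G_Q$ contains a split $F_4$, so its 2-index contains $\{1,3,4,6\}$. Both $G$ and $G_Q$ are split by exactly those 2-special fields that split $Q$, and both are isotropic. So Proposition \ref{key} gives (3). That (4) implies (5) was recalled above.

It remains to prove (3)$\Rightarrow$(4) and (5)$\Rightarrow$(1). In positive characteristic, lift the $(N_0 \times F_4)$-torsor defining $\Aut(J) \subset H \subset G$ to a complete discrete valuation ring of characteristic 0 with residue field $k$. Flag schemes are smooth and proper, so they have a point over the fraction field iff they have one over $k$. It thus suffices to prove the two implications for ordinary Tits indexes over a field of characteristic 0, with (1) read as ``$\Aut(J)$ is isotropic''.

A parabolic subgroup of $G$ of type $\{1,3,4,6\}$ has unipotent radical of dimension 60, while the twisted form of $L_7$ has codimension 54. Their Lie algebras therefore meet, so $\operatorname{Lie}(H)$ contains a nonzero nilpotent element and $H$ is isotropic. Similarly, a parabolic subgroup of $H$ of type $\{1,2,6\}$ has unipotent radical of dimension 30, while $\Aut(J)$ has codimension 26 in $H$. So (5) forces $\Aut(J)$ to be isotropic.
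\end{proof}

\subsection{Type $E_7$ and $p = 2$}

\begin{proof}[Proof of Theorem \ref{E7}]
(1) A Pfister form is determined by the fields over which it is hyperbolic, and by Springer's theorem the 2-special fields suffice \cite[\S\S18, 23]{EKM}. This gives uniqueness. For existence, by Proposition \ref{f5} it is enough to write the adjoint group of $G$ as $G(Q,\xi)$.

If $A$ is split then so is $G$, so suppose it is not. Since $\rho(G) = 0$, we have $X_\Delta \approx \SB(A)$. Now $T_{\SB(A)} = 1 + t + \dots + t^{\ind A - 1}$ by \cite{Ka}, while 2 is not an exponent in \eqref{J}. So $A$ is Brauer equivalent to a quaternion algebra $Q$. A separable quadratic subfield $K$ of $Q$ splits $G$. As the Weil restriction of $(X_7)_K$ is rational, $G_K$ has a parabolic subgroup of type 7 opposite to its Galois conjugate. So the class of $G$ comes from the stabilizer $E_6 \cdot N_0$ of the pair $\{P^+, P^-\}$. The kernel of $E_6 \rtimes N_0 \to E_6 \cdot N_0$ is $\mu_3$, and $k$ is 2-special, so the class lifts to $E_6 \rtimes N_0$, as required.

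(2) Suppose that $G$ and $G'$ are motivic equivalent mod 2. They have the same Tits algebra by \cite[Prop.~2]{DG}. Over $F$, the group $G$ is given by a torsor under the split simply connected group. The kernel of restriction to the function field of this torsor is generated by $a(G_F)$ \cite[p.~129, Th.~9.10]{GMS}, and it contains $\rho(G')$. By symmetry, $\rho(G)$ and $\rho(G')$ generate the same group. Its order divides 4, so $\rho(G) = \pm\rho(G')$. The invariants $f_5$ agree by the uniqueness in (1).

Conversely, let $E \supseteq k$ be 2-special. If $\delta(G_E) \supseteq \Theta_*$, then the 2-index becomes $\Delta$ once $A$ is split, so $\rho(G_E) = 0$. With Proposition \ref{f5} this gives
\begin{equation} \label{theta}
\delta(G_E) \supseteq \Theta_* \iff \rho(G_E) = 0 \text{ and } f_5(G_E) = 0.
\end{equation}
Moreover, $\delta(G_E) = \Delta$ iff $A_E$ is split and $\rho(G_E) = 0$. So the conditions in (2) imply those of Theorem \ref{main}.
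\end{proof}

\begin{cor} \label{dictionary}
Let $G$ have type $E_7$ over a $2$-special field $k$, and let $\Theta$ be one of the sets in Table \ref{E7.table}. Then $\Theta \subseteq \delta(G)$ if and only if $A$ and $\rho(G)$ are as in the table and $f_5(G_E) = 0$ for every $2$-special $E \supseteq k$ with $\rho(G_E) = 0$.
\end{cor}

\begin{table}[hbt]
\begin{tabular}{c|c|p{2.9in}}
$\Theta$ & $\ind A$ & $\rho(G)$ \\ \hline
$\{1,3,4,6\}$ & $\le 2$ & 0 \\
$\{1,6,7\}$ & 1 & a symbol in $H^3(k, \Z/2\Z(2))$ \\
$\{1,6\}$ & $\le 2$ & $e_3(q_F)$ for an 8-dimensional quadratic form $q$ over $k$ with trivial discriminant and Clifford invariant $[A]$ \\
$\{6\}$ & $\le 2$ & the same, with $\dim q = 10$ \\
$\{1\}$ & $\le 4$ & $e_3$ of the form over $F$ given by a quadratic pair, with trivial discriminant and a split Clifford component, on a degree 12 algebra in the class $[A]$
\end{tabular}
\medskip
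\caption{Invariants of groups of type $E_7$ with $\Theta \subseteq \delta(G)$; here $e_3$ is the Arason invariant} \label{E7.table}
\end{table}

\begin{proof}
For $\Theta = \{1,3,4,6\}$ this is \eqref{theta}. In the other rows, the derived Levi subgroup has type $D_4$, $D_4 \times A_1$, $D_5 \times A_1$, or $D_6$. By Tits's existence criterion \cite{PSt}, the factors of type $D$ that occur for a given $A$ are exactly the spin groups of 3-Pfister forms in the second row, and of the listed forms or pairs in the others. These factors have Rost multiplier 1. So the table lists exactly the pairs $(A, \rho(G'))$ for groups $G'$ with $\Theta \subseteq \delta(G')$. Such a $G'$ is isotropic, so $f_5(G'_E)$ vanishes whenever it is defined. Now apply Theorem \ref{E7}(2).
\end{proof}

\subsection{Type $^2E_6$ and $p = 2$} \label{2E6.ssec}
We deduce this case of Theorem \ref{main} from type $E_7$. The hypotheses are stable under field extension. So it suffices to show that two groups $H = H(\xi)$ and $H' = H(\xi')$ satisfying them over a 2-special field $k$ have the same index. We may assume that $K$ is a field, because type $^1E_6$ has only two 2-indexes \cite[\S4.4]{DG}.

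Let $Q$ be the quaternion algebra $(K,z)$ over $k_1 = k((z))$, and define $G = G(Q,\xi)$ and $G' = G(Q,\xi')$ over $k_1$ by the same twisting as before. Let $E \supseteq k_1$ be 2-special. By \eqref{rho} and Proposition \ref{f5}, we have $\delta(G_E) \supseteq \{1,3,4,6\}$ iff $\delta(H_{E(\SB(Q))}) = \Delta$ and $\delta(H_E) \supseteq \{1,2,6\}$. The group $G_E$ is split iff in addition $Q_E$ is split. So the $E_7$ case of Theorem \ref{main} gives $\delta(G) = \delta(G')$. It remains to recover $\delta(H)$ from $\delta(G)$.

A split maximal torus of $F_4$ is maximal split in both $H_K$ and $G_Q$, with the same relative root system. This gives a bijection $\iota$, independent of $\xi$, from the four Galois orbits in the diagram of $H$ to $\{1,3,4,6\}$. The class $\xi$ comes from the centralizer of the subtorus corresponding to $\delta(H)$, so $\iota(\delta(H)) \subseteq \delta(G)$. To get equality, we show that over each finite extension $k_2/k_1$ of odd degree, the rank of $G$ equals the $k$-rank of $H$.

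The field $k_2$ has residue field $k$, and its normalized valuation $v$ takes an odd value at $z$. Let $\omega$ be the cocharacter of the diagonal torus of $\PGL_2$. It pairs to 0 with the roots of $L_7$ and to $\pm1$ with the other roots. The cocycle defining $G$ is unramified, with values in the group generated by $E_6(\ksep)$ and $\left(\begin{smallmatrix} 0 & z \\ 1 & 0 \end{smallmatrix}\right) \in N_0$. In the Bruhat--Tits building of $G_0$, the group $E_6(\ksep)$ fixes the line $\RR\omega$ pointwise, and the matrix reflects this line in a point $x = \pm v(z)\omega/2$. So $x$ lies in the building of $G$ over $k_2$. The roots that are integral at $x$ are those of $L_7$. Hence the reductive quotient at $x$ has derived group $H$ and anisotropic connected center. By \cite[\S5.1]{BT}, its $k$-rank equals the $k_2$-rank of $G$. Thus $\delta(G) = \iota(\delta(H))$, likewise for $G'$, and $\delta(H) = \delta(H')$.

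\subsection{The remaining cases}
By \cite[\S4]{DG}, every pair (type, $p$) not yet treated admits at most one $p$-index besides $\Delta$, except for $(F_4,2)$, $(E_6,3)$, and $(E_8,3)$. So only these three need comment.

For $(F_4,2)$ the indexes are $\emptyset$, $\Theta_*$, and $\Delta$, and there is nothing to prove.

For $(E_8,3)$, the relation $X_\Delta \approx X'_\Delta$ implies that the mod 3 Rost invariants generate the same subgroup, as in the proof of Theorem \ref{E7}(2). The 3-index depends only on whether this invariant is zero, a nonzero symbol, or neither \cite[\S4.6]{DG}.

For $(E_6,3)$ we may assume that $k$ is 3-special, so that the type is inner and the indexes are $\emptyset$, $\{2,4\}$, and $\Delta$. Suppose that $\delta(G') = \{2,4\}$. Then $X_\Delta \approx X'_\Delta \approx \SB(A)$, where $A$ is a Tits algebra of $G'$. By \cite[Th.~B]{MT}, $A$ is also a Tits algebra of $G$. It is shown in \cite[\S10]{GPS} that $X_2$ is 3-isotropic if the mod 3 Rost invariant of $G$ vanishes over $k(\SB(A))$. Hence $\delta(G) = \{2,4\}$. This completes the proof of Theorem \ref{main}. \qed

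\begin{eg} \label{real}
Take $k = \RR$, $K = \mathbb{C}$, and $Q = \mathbb{H}$. Let $J$ and $J'$ be the Albert algebras with $f_3 \ne 0$ such that $f_5(J) \ne 0$ and $f_5(J') = 0$. The groups $\Aut(J)$, $H(\xi_J)$, and $G(Q,\xi_J)$ have the same Tits algebras and Rost invariants as their counterparts for $J'$, so $X_\Delta \approx X'_\Delta$ in each case. By the proof of Proposition \ref{f5}, the groups built from $J$ are anisotropic and those built from $J'$ are isotropic. So the second condition in Theorem \ref{main}(1) cannot be dropped for any of the three types.
\end{eg}

\end{document}
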